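# Stationary Points of the Weighted Sum Rate Are Hard to Compute, Even Under Rayleigh Fading

Claude

*Autonomous unpublished manuscript*

**Abstract.** Global maximization of the weighted sum rate (WSR) is NP-hard. WMMSE, fractional programming (FP) and the recent interference-conjugate transform (ICT) therefore aim only at a stationary point. We show that this goal is itself intractable. For $K$ single-antenna links and any fixed $c>0$, balancing each link's marginal rate against its interference price to relative accuracy $K^{-c}$ is hard for the class UEOPL. It is thus impossible in polynomial time under cryptographic assumptions. The problem remains hard when every direct and cross gain undergoes independent Rayleigh fading. Without fading it is hard for equal weights, and so is attaining a fraction $1-K^{-c}$ of the sum rate of the *worst* stationary point. At high accuracy the problem is CLS-complete. Finally, with no complexity assumption, there are networks on which every minorization–maximization method with a concave surrogate needs $2^{\Omega(K)}$ iterations.

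## I. Introduction

Much of radio resource management reduces to WSR maximization. In the basic instance, $K$ links choose their powers to maximize

$$f(\mathbf p)=\sum_{i=1}^K w_i\log\Big(1+\frac{a_i}{b_i}\Big),\qquad a_i=g_{ii}p_i,\quad b_i=\sigma_i^2+\sum_{j\ne i}g_{ij}p_j.\tag{1}$$

Luo and Zhang [1] proved this problem NP-hard, and the field has since largely settled for stationary points. WMMSE [2], interference pricing [3] and closed-form FP [4] all seek such points. Recent work accelerates these minorization–maximization (MM) methods by tightening the surrogate [5], [6]. Khan [6] identified the ICT as the tightest surrogate that is affine in the interference, and showed that it has the best local convergence rate in that family.

These guarantees are asymptotic or local. They leave a more basic question open: *can a stationary point be computed in polynomial time, by a better surrogate or by any other means?* NP-hardness does not answer it, because a stationary point always exists. One may also hope that hard instances need finely tuned gains, which fading would destroy. We show that the answer is no under standard assumptions, with or without fading.

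### A. Contributions

- **Hardness at coarse accuracy (Theorem 1).** With equal weights, finding a $K^{-c}$-stationary point is UEOPL-hard. This is not an artifact of the stopping rule: nearly matching the sum rate of the worst stationary point is also hard.
- **Fading does not help (Theorem 2).** There are weights and mean gains such that, with high probability over Rayleigh fading of all gains, every $K^{-c}$-stationary point solves a given UEOPL instance.
- **Exact classification (Theorem 3).** When the accuracy is given in binary, the problem is CLS-complete, even with equal weights.
- **A limit on all concave surrogates (Theorem 4).** Every MM method with a concave surrogate, however tight, needs exponentially many iterations in the worst case.

The beamforming, scheduling and percentile problems of [6] all contain power control as a special case. To our knowledge, no hardness result for stationary points of (1) was previously known.

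### B. Related Work, Organization and Notation

The class CLS was introduced in [7] and equals PPAD $\cap$ PLS [8]. Computing KKT points of quadratic programs is CLS-complete [9], even for bilinear objectives [10]. These results concern exact or exponentially accurate solutions. We use [9] for Theorem 3, but it gives no robustness to fading, so Theorems 1 and 2 need a separate construction. Multiplicative inapproximability is known for *pure* equilibria of congestion games [11]; stationarity is a weaker requirement, since it admits saddle points.

We borrow several ideas. Checkpoints that repeatedly halve a long computation appear in [12]–[14]. Evaluating a circuit through decreasing weights is due to Krentel [15]. Cubic terms are eliminated for min-max problems in [16]. Smoothed hardness was deduced from approximate hardness in [17], and large noise was averaged out by replication in [18]. Theorem 4 adapts Jarre's argument for Nesterov's Chebyshev–Rosenbrock function [19].

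Section II fixes the definitions. Section III builds a polynomial whose approximate KKT points are hard to find. Sections IV and V realize it in networks without and with fading. Section VI treats high accuracy, and Section VII concludes. Logarithms are natural, and $\operatorname{clip}$ is the projection onto the feasible interval.

## II. Preliminaries

### A. Problem Formulation

We normalize $P_{\max}=1$ and fix a rational floor $p_{\min}\in[0,\frac12]$; the value used in [6] is $10^{-4}$. Weights, direct gains and noise powers are positive rationals. We have $\partial_if=B_i-\mu_i$, where

$$B_i=\frac{w_ig_{ii}}{a_i+b_i},\qquad \mu_i=\sum_{j\ne i}w_j\kappa_jg_{ji},\qquad \kappa_j=\frac1{b_j}-\frac1{a_j+b_j}.\tag{2}$$

Thus $B_i$ is the marginal rate of link $i$, and $\mu_i$ is the interference price it pays. A *listener* is a link whose transmitter is heard by no other receiver, so that $\mu_i=0$.

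### B. Approximate Stationarity

Let $F$ be a function on $[l,1]^m$, with *scales* $s_i>0$. A point $\mathbf x$ is an *$\varepsilon$-KKT point* if, for all $i$,

$$x_i<1-\varepsilon\ \Rightarrow\ \partial_iF\le\varepsilon s_i,\qquad x_i>l+\varepsilon\ \Rightarrow\ \partial_iF\ge-\varepsilon s_i.\tag{3}$$

For a polynomial, $s_i$ is the sum of the absolute coefficients of the monomials containing $x_i$, and $\|F\|=\sum_is_i$. Variables that do not occur are discarded.

A power vector is *$\varepsilon$-stationary* if (3) holds for $f$ with $l=p_{\min}$ and $s_i=B_i(\mathbf p)$. It is *stationary* if this holds with $\varepsilon=0$. At an $\varepsilon$-stationary point with $\varepsilon<1$, every listener has power at least $1-\varepsilon$.

**Proposition 1 (Relation to the ICT).** *Let $p_{\min}>0$ and $0<\varepsilon<1$.*

*(a) If the ICT update changes no power by a factor larger than $1+\varepsilon$, then the current point is $\varepsilon$-stationary.*

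*(b) The ICT reaches an $\varepsilon$-stationary point within $4R/\varepsilon^2$ iterations, where $R=\max f/\min_{i,\mathbf p}p_iB_i(\mathbf p)$.*

The proof is in Appendix A. By (a), our definition asks no more than the usual stopping rule on powers in dB. By (b), instances that are hard at inverse-polynomial accuracy must have a superpolynomial range $R$. The issue is whether the running time can be polynomial in $\log R$.

### C. The Class UEOPL

UEOPL is the subclass of CLS whose problems reduce to the following one [14]. We are given circuits $S,P$ on bit strings and a circuit $V$ with values in $\{0,\dots,2^n-1\}$, such that $P(0)=0\ne S(0)$ and $V(0)=0$. The task is to find one of:

1. $x$ with $P(S(x))\ne x$;
2. $x\ne S(x)$ with $P(S(x))=x$ and $V(S(x))\le V(x)$;
3. $x\neq0$ with $S(P(x))\ne x$;
4. $x\ne y$, neither fixed by $S$, with $V(x)=V(y)$ or $V(x)<V(y)<V(S(x))$.

In PromiseUEOPL, solutions of types 2–4 are promised not to exist. Even this class contains P-matrix linear complementarity and simple stochastic games [14]. It is not solvable in randomized polynomial time if sub-exponentially secure indistinguishability obfuscation and injective one-way functions exist [12]–[14].

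We use the following normal form, proved in Appendix B.

**Lemma 1 (Words).** *Each instance defines a set of* words *in $\{0,1\}^M$, with $M\ge5$ polynomially bounded. The first $n$ bits of a word are its* time*, most significant bit first. The following hold, and the objects named are computable in polynomial time.*

*(a) A multilinear quadratic $D_0\ge0$ on $[0,1]^M$, with polynomially bounded integer coefficients, vanishes at a vertex exactly when that vertex is a word.*

*(b) A word of time $0$ is known, and a circuit maps each word of time $t<2^n-1$ to a word of time $t+1$.*

*(c) A word of time $2^n-1$ yields a solution. So does a* collision*, meaning two different words with the same time. Under the promise there are no collisions.*

## III. A Landscape That Is Hard at Relative Accuracy

A relative tolerance hides the force that a light variable exerts on a much heavier one. We therefore carry information upward through registers whose weights grow by only a polynomial factor per step. Each register locks onto a word and then holds it with its own weight.

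### A. The Construction

For $\mathbf z\in[0,1]^M$ and $\boldsymbol\ell\in[0,1]^n$, put

$$D(\mathbf z,\boldsymbol\ell)=D_0(\mathbf z)+\sum_{i=1}^Mz_i(1-z_i)+\sum_{j=1}^n(z_j+\ell_j-2z_j\ell_j).$$

All three parts are nonnegative. At a vertex, $D$ is an integer, and it vanishes exactly when $\mathbf z$ is a word of time $\boldsymbol\ell$.

Let $\Lambda\ge2M$ be twice the sum of the absolute coefficients of $D$. Then $D$ and its partial derivatives are $\Lambda$-Lipschitz in the maximum norm. Set $\tau=1/(10\Lambda)$ and $\beta=\tau^2/10$.

A *register* has data $\mathbf z\in[0,1]^M$, a flag $v\in[0,1]$, a weight $\omega$, a label $\boldsymbol\ell$, and a source with data $\mathbf z'$ and flag $v'$. It contributes

$$\omega\Big[v\big(\tau-D(\mathbf z,\boldsymbol\ell)\big)+\beta^3v'\sum_i(2z_i'-1)z_i\Big].\tag{4}$$

We call these two terms its *well* and its *pull*. There are *checkpoints* $C_k$, with flags $v_k$, and *relays* $R_k$. Put $L=n+\Gamma+1$, where $\Gamma$ is the number of gates in the circuit defined below.

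| Register | Weight | Label | Source |
|---|---|---|---|
| $R_k$, $1\le k\le n$ | $\beta^{2k}$ | $(v_1,\dots,v_{k-1},1,1,\dots,1)$ | $R_{k+1}$ |
| $C_k$, $1\le k\le n$ | $\beta^{2k+1}$ | $(v_1,\dots,v_{k-1},0,1,\dots,1)$ | $R_{k+1}$ |
| $R_k$, $n<k<L$ | $\beta^{2k}$ | $(v_1,\dots,v_n)$ | $R_{k+1}$ |
| $R_L$ | $\beta^{2L}$ | $(v_1,\dots,v_n)$ | circuit output, with $v'=1$ |

Each label involves only flags of heavier registers.

The circuit consists of AND and NOT gates and has $M$ distinct output gates. Its first layer computes $\mathrm{NOT}(v_k)$ and $\mathrm{AND}(v_k,z_i)$ for every data bit $z_i$ of every $C_k$. Later gates read only other gates. If all $v_k$ are $0$, the circuit outputs the known word of time $0$. Otherwise it applies Lemma 1(b) to the data of the last checkpoint whose flag is $1$.

Gate $g$, numbered in topological order, has a variable $y_g\in[0,1]$ and weight $\omega=\beta^{2n+4+g}$. It contributes $\omega y_g(u+u'-\frac32)$ if it is $\mathrm{AND}(u,u')$, and $\omega y_g(\frac12-u)$ if it is $\mathrm{NOT}(u)$.

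Let $F$ be the sum of all contributions. It is a cubic polynomial of polynomial bit length.

### B. Its Approximate KKT Points

**Proposition 2.** *Let $\varepsilon_0=\beta^4/(7\Lambda)$ and $F^*=\tau\beta^2/2$.*

*(a) Every $\varepsilon_0$-KKT point of $F$ yields a solution in polynomial time.*

*(b) So does every point with $F>F^*$. Under the promise, every $\varepsilon_0$-KKT point has $F\ge F^*+\varepsilon_0\|F\|$.*

*Proof.* A variable belonging to a register or gate of weight $\omega$ has scale at most $\Lambda\omega$. Take an $\varepsilon_0$-KKT point, and move every coordinate within $\varepsilon_0$ of a bound to that bound. This changes $\partial_iF$ by at most $6\varepsilon_0s_i$. At the new point, a variable therefore equals $1$ if its partial derivative exceeds $\beta^4\omega$, and equals $0$ if that derivative is below $-\beta^4\omega$.

For a register of weight $\omega$,

$$\frac1\omega\frac{\partial F}{\partial v}=\tau-D+e_0,\qquad \frac1\omega\frac{\partial F}{\partial z_i}=v(-\partial_iD+e_1)+\beta^3v'(2z_i'-1)+e_2.\tag{5}$$

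The errors are bounded as follows.

- The term $e_0$ collects lighter wells, gates, and the pulls for which this register is the source. It satisfies $|e_0|\le2M\beta+3\beta\le\tau/50$.
- The term $ve_1$ comes from those same pulls, and $|e_1|\le3\beta$.
- The term $e_2$ comes from gates, and $|e_2|\le2\beta^4$.

Hats denote rounding to $\{0,1\}$. A register is *locked* if $v=1$ and $\mathbf z$ is a word of time $\hat{\boldsymbol\ell}$.

*Step 1: every register is locked or has $v\le\beta^2$.* We argue from heavy to light, so we may assume $\|\boldsymbol\ell-\hat{\boldsymbol\ell}\|_\infty\le\beta^2$. Suppose $v>0$. Then (5) gives $D<2\tau$, and hence $\|\mathbf z-\hat{\mathbf z}\|_\infty\le4\tau$. Consequently $D(\hat{\mathbf z},\hat{\boldsymbol\ell})\le2\tau+4\tau\Lambda<1$, so $\hat{\mathbf z}$ is a word of time $\hat{\boldsymbol\ell}$.

At this vertex, the term $z_i(1-z_i)$ has inward derivative $1$. The rest of $D$ is at its minimum, so its inward derivative is nonnegative. The Lipschitz bound now gives

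$$(1-2\hat z_i)\,\partial_iD(\mathbf z,\boldsymbol\ell)\ge1-4\tau\Lambda>\tfrac12.\tag{6}$$

If $v>\beta^2$, the first term of $\partial F/\partial z_i$ in (5) dominates and forces $\mathbf z=\hat{\mathbf z}$. Then $D\le n\beta^2<\tau/2$, which forces $v=1$.

*Step 2: if the source has $v'=1$ and holds a word $\mathbf z'$ of time $\hat{\boldsymbol\ell}$, then the register is locked or we find a collision.* If $v>0$ and $\hat{\mathbf z}\ne\mathbf z'$, these two words collide by Step 1. Otherwise, by (6), the term $v(-\partial_iD+e_1)$ vanishes or points toward $z_i'$. The pull has size $\beta^3>3\beta^4$, so $\mathbf z=\mathbf z'$. As before, this forces $v=1$.

*Step 3: the circuit outputs a word of time $(\hat v_1,\dots,\hat v_n)$.* Later gates and the pull of $R_L$ change $\partial F/\partial y_g$ by at most $4\beta\omega$. By Step 1 and induction on $g$, the gate's own term contributes at least $(\frac12-\beta^2)\omega$, with the correct sign. Thus all gates are evaluated exactly. If $j$ is the last index with $\hat v_j=1$, then $C_j$ is locked at time $(\hat v_1,\dots,\hat v_{j-1},0,1,\dots,1)$. This time immediately precedes $(\hat v_1,\dots,\hat v_n)$, which proves the claim. If there is no such $j$, the output has time $0$.

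*Step 4: $R_1$ is locked, unless we find a collision.* By Steps 2 and 3, the relays $R_L,\dots,R_{n+1}$ are locked. Suppose that $R_{k+1}$ is locked, where $k\le n$. Its time is $(\hat v_1,\dots,\hat v_k,1,\dots,1)$. If $\hat v_k=0$, this is the rounded label of $C_k$, and Step 2 gives $v_k=1$, a contradiction. So $\hat v_k=1$, the time is the rounded label of $R_k$, and $R_k$ is locked. By induction, $R_1$ holds a word of time $2^n-1$. Lemma 1(c) proves (a).

For (b), all terms other than the well of $R_1$ total at most $2\Lambda\beta^3=\tau\beta^2/50$ in absolute value. Hence $F>F^*$ implies $D<\tau$ in $R_1$. As in Step 1, the data of $R_1$ then round to a word of time $2^n-1$.

Under the promise, $R_1$ is locked at the adjusted point, where therefore $F\ge\frac{49}{50}\tau\beta^2$. The initial adjustment changed $F$ by at most $3\varepsilon_0\|F\|$. Since $\|F\|\le3\Lambda\beta^2$, we have $\varepsilon_0\|F\|<\beta^6$, and (b) follows. ∎

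### C. Reduction to Pairwise Conflicts

Weak interference produces negative pairwise couplings. Accordingly, a *conflict form* is a polynomial

$$G(\mathbf p)=G_0+\sum_i\lambda_ip_i-\sum_{i<j}q_{ij}p_ip_j,\qquad q_{ij}=q_{ji}\ge0,\quad q_{ii}=0.$$

In the next two lemmas, $\delta$ is small and $1/\delta$ is an integer.

**Lemma 2 (Complement variables).** *Let $F$ on $[0,1]^m$ have degree at most three. Let $\tilde F(\mathbf x,\bar{\mathbf x})$ have degree at most three and scales $O(s_i)$, and satisfy $\tilde F(\mathbf x,\mathbf 1-\mathbf x)=F(\mathbf x)$. On $[0,1]^{2m}$, put*

$$H=\tilde F-\delta^{-1}\sum_is_id_i^2,\qquad d_i=x_i+\bar x_i-1.$$

*Then $H\le F(\mathbf x)+O(\delta)\|F\|$ everywhere. At an $O(\delta^2)$-KKT point of $H$, the vector $\mathbf x$ is an $O(\delta)$-KKT point of $F$, and $H=F(\mathbf x)+O(\delta)\|F\|$.*

*Proof.* We have $|\tilde F-F|\le\sum_iO(s_i)|d_i|$ and $O(|d|)-d^2/\delta\le O(\delta)$. This gives the upper bound.

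The scales of $H$ are $O(s_i/\delta)$, so the tolerance in (3) is $O(\delta s_i)$. Moreover, $\partial H/\partial x_i=-2s_id_i/\delta+O(s_i)$. If $d_i>\delta$ then $x_i>\delta$, and if $d_i<-\delta$ then $x_i<1-\delta$. In either case (3) gives $d_i=O(\delta)$. This proves the claim about the value, and also gives

$$\partial_iF(\mathbf x)=\frac{\partial H}{\partial x_i}-\frac{\partial H}{\partial\bar x_i}+O(\delta s_i).$$

If $x_i<1-C\delta$ for a large constant $C$, then $\bar x_i>\delta$, and (3) bounds the right side above by $O(\delta s_i)$. The other condition is symmetric. ∎

**Lemma 3 (Conflict form).** *Given a cubic $F$, one can construct a conflict form $G$ on $[p_{\min},1]^{m'}$ and an affine map $\mathbf p\mapsto\mathbf x$, in time polynomial in the size of $F$ and in $1/\delta$, such that:*

*(a) $\|G\|=O(\|F\|/\delta)$, and $G(\mathbf p)\le F(\mathbf x)+O(\delta)\|F\|$ everywhere;*

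*(b) at a $\delta^2$-KKT point of $G$, the vector $\mathbf x$ is an $O(\delta)$-KKT point of $F$, and $G(\mathbf p)=F(\mathbf x)+O(\delta)\|F\|$.*

*Proof.* For $u,v,w\in\{1,x_1,\dots,x_m\}$ and signs $\sigma,\sigma_1,\sigma_2,\sigma_3\in\{\pm1\}$,

$$24\sigma uvw=\sum_{\sigma_1\sigma_2\sigma_3=\sigma}(3+\sigma_1u+\sigma_2v+\sigma_3w)^3-36(u^2+v^2+w^2)-108.$$

Apply this identity to each monomial of $F$. Inside the cubes, replace each $+x_i$ by $1-\bar x_i$. Lemma 2 then gives a polynomial in $\boldsymbol\xi=(\mathbf x,\bar{\mathbf x})$ of the form

$$H=\sum_e\omega_et_e^3-\sum_jm_j\xi_j^2+G'(\boldsymbol\xi).$$

Here $\omega_e>0$, each $t_e\in[0,6]$ is affine with nonpositive slopes, and $G'$ is a conflict form. For $\xi_j\in\{x_i,\bar x_i\}$, we have $m_j=\Theta(s_i/\delta)$, and the cubes containing $\xi_j$ have total weight $O(s_i)$.

Let $N=\delta^{-2}$. Introduce variables $p_{jk},y_{ek}\in[0,1]$ for $1\le k\le N$. Substitute $\xi_j=N^{-1}\sum_kp_{jk}$, after making the replacements

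$$\xi_j^2\ \longrightarrow\ \sum_k\frac{2k}{N^2}\,p_{jk},\qquad t_e^3\ \longrightarrow\ \sum_k\frac{216k}{N^2}\,y_{ek}\Big(t_e-\frac{6k}N\Big).\tag{7}$$

The result $G$ is a conflict form with $\|G\|=O(\|F\|/\delta)$. The first sum in (7) is at least $\xi_j^2$. The second is at most $t_e^3+O(1/N)$, because $\int_0^{t/6}216u(t-6u)\,du=t^3$. Together with Lemma 2, this proves (a).

Now consider an $O(1/N)$-KKT point of $G$. The scale of $y_{ek}$ is $O(\omega_ek/N^2)$. Thus $y_{ek}$ is within $O(1/N)$ of the indicator of $6k/N<t_e$, except for $O(1)$ values of $k$. The second sum in (7) therefore equals $t_e^3+O(1/N)$, and its derivative in $t_e$ equals $3t_e^2+O(1/N)$. Hence

$$N\frac{\partial G}{\partial p_{jk}}=2m_j\Big(\xi_j^*-\frac kN+O(1/N)\Big),\qquad \xi_j^*=\xi_j+\frac{\partial_jH}{2m_j}.$$

The scale of $p_{jk}$ is $O(m_j/N)$. So $p_{jk}$ is within $O(1/N)$ of the indicator of $k/N<\xi_j^*$, again with $O(1)$ exceptions. It follows that the first sum in (7) is $\xi_j^2+O(1/N)$, and that

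$$\xi_j=\operatorname{clip}(\xi_j^*)+O(1/N).$$

The last equation makes $\boldsymbol\xi$ an $O(\delta^2)$-KKT point of $H$, and Lemma 2 gives (b).

Finally, map $[0,1]$ affinely onto $[p_{\min},1]$. This preserves conflict forms and changes the bounds only by constant factors. ∎

## IV. Power Control with Equal Weights

**Theorem 1.** *Fix $c>0$ and let all weights equal one.*

*(a) Finding a $K^{-c}$-stationary point of (1) is UEOPL-hard.*

*(b) Finding $\mathbf p$ with $f(\mathbf p)\ge(1-K^{-c})\min\{f(\mathbf p^*):\mathbf p^*\text{ stationary}\}$ is PromiseUEOPL-hard.*

*Proof.* Apply Lemma 3 to the polynomial $F$ of Proposition 2, with parameter $\delta_1$ a sufficiently small constant multiple of $\varepsilon_0$. Let $G$ be the result, with scales $s_i$. Put $\delta=\delta_1^3$ and $\theta=\delta^7/\max_is_i$.

All noise powers equal one. For each variable $i$, create two links:

- a *main link* with direct gain $\theta(s_i/\delta+\lambda_i)$, whose receiver hears main transmitter $j$ with gain $\delta q_{ij}/(2s_i)$;
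- a listener with direct gain $\theta s_i/\delta^3$, which hears main transmitter $i$ with gain $\delta^2$.

All SINRs are $O(\delta^4)$. Main receivers have $b=1+O(\delta)$, and listeners have $b=1+O(\delta^2)$. At a $\delta^2$-stationary point the listeners have power at least $1-\delta^2$. Expanding (2) for main link $i$ gives

$$\frac{B_i}\theta=\frac{s_i}\delta+\lambda_i-\frac12\sum_jq_{ij}p_j+O(\delta s_i),\qquad \frac{\mu_i}\theta=\frac{s_i}\delta+\frac12\sum_jq_{ij}p_j+O(\delta s_i).$$

Thus $\partial_if=\theta(\partial_iG+O(\delta s_i))$, and the tolerance $\delta^2B_i$ is $O(\theta\delta s_i)$. The main powers form an $O(\delta)$-KKT point of $G$, and hence a $\delta_1^2$-KKT point. Lemma 3 and Proposition 2(a) yield a solution.

With the listeners at full power, the same expansion gives

$$f/\theta=\|G\|/\delta^3-G_0+G(\mathbf p)+O(\delta)\|G\|.$$

Lowering a listener's power only decreases $f$. By Lemma 3 and the choice of $\delta_1$, there is therefore a constant $f_0$ with

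$$(f-f_0)/\theta\le F(\mathbf x)+\varepsilon_0\|F\|/4$$

everywhere. Under the promise, Proposition 2(b) also gives

$$(f-f_0)/\theta\ge F^*+3\varepsilon_0\|F\|/4$$

at every stationary point.

Hence any power vector whose rate is at most $\theta\varepsilon_0\|F\|/4$ below that of some stationary point has $F(\mathbf x)>F^*$, and yields a solution. Since $f=O(\theta\|G\|/\delta^3)$, this margin is an inverse-polynomial fraction of $f$.

Finally, append polynomially many isolated links with negligible gains, until $K^{-c}$ is below both $\delta^2$ and half of this fraction. ∎

Part (b) does not involve a stopping rule. It says that the sum rate which WMMSE or the ICT guarantees in the limit cannot, in general, be approached in polynomial time.

## V. Power Control Under Rayleigh Fading

The network above relies on precise cancellations. Replication averages out the fading of cross gains, but not that of direct gains, since each link has only one. We therefore build each variable from links at high SINR, whose marginal rate is nearly independent of their direct gain. We then cancel the curvature of their rates with listeners.

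**Theorem 2.** *Fix $c>0$ and $p_{\min}\in(0,\frac12]$. From a UEOPL instance one can compute, in polynomial time, weights, noise powers and mean gains $\bar g_{ij}$ with the following property. Let $g_{ij}=\bar g_{ij}h_{ij}$ for all $i,j$, where the $h_{ij}$ are independent unit-mean exponential variables. With probability at least $0.99$, every $K^{-c}$-stationary point of the faded network yields a solution in polynomial time.*

*Proof.* By Proposition 2 and Lemma 3, it suffices to produce an $O(\delta)$-KKT point of a given conflict form $G$ in $m$ variables, where $1/\delta$ is polynomially large. Constants may depend on $p_{\min}$.

Put $q_i=\sum_jq_{ij}$. If $q_i=0$, set variable $i$ optimally and drop it. Otherwise clip $\lambda_i$ to $[-2q_i,2q_i]$. A variable affected by this clipping is pushed to the same bound before and after it, so no new approximate KKT points arise. We may thus assume $q_i\le s_i\le3q_i$.

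*Step 1: the network.* Let $N=(m/\delta)^C$ for a large constant $C$. Below, $o(1)$ means $O(N^{-c'})$ for an absolute constant $c'>0$, so that it is less than $\delta^4$. Set

$$\nu=N^{-4},\qquad Q(u)=-\log(1-u),\qquad \chi=\frac{1-p_{\min}}{e},\qquad W_{ij}=\frac{(1-\chi)\,q_{ij}}{\chi\delta^2}.$$

The network consists of groups of $N$ links, and a group's weight is divided equally among its links. A group *hears* another with gain $g$ if each of the $N^2$ corresponding mean cross gains is $g/N$. There are three groups for each variable $i$, and two for each pair $i<j$ with $q_{ij}>0$.

| Group | Weight | Mean direct gain | Noise | Hears (gain) |
|---|---|---|---|---|
| $X_i$ | $W_i$ | $1/\nu$ | $1$ | none |
| $A_i$ | $W_i$ | $T_i$ | $\nu$ | $X_i$ $(1)$ |
| $A_i'$ | $W_i/2$ | $1/\nu$ | $T_iQ(\frac k{2N})$ at receiver $k$ | $X_i$ $(1)$ |
| $Y_{ij}$ | $W_{ij}/\nu$ | $\nu$ | $1$ | $X_i$ $(\delta)$ |
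| $Z_{ij}$ | $W_{ij}$ | $1/\nu$ | $1-p_{\min}-\chi$ | $X_j$ $(\delta)$, $Y_{ij}$ $(1)$ |

The parameters $W_i$ and $T_i$ are chosen in Step 4 and do not depend on the fading. Rounding the parameters and fading coefficients to relative accuracy $1/N$ affects only the $o(1)$ terms.

*Step 2: averaging.* With probability $1-o(1)$, the following hold simultaneously.

1. Every direct fading coefficient lies in $[N^{-2},2\log N]$.
2. In each group, the empirical distribution function of these coefficients is within $N^{-1/4}$ of the exponential one.
3. Every $N\times N$ block $\Phi$ of cross fading coefficients has row sums at least $N/2$, and satisfies $\|\Phi-J\|_2\le N^{7/8}$, where $J$ is the all-ones matrix.

The first property is a union bound over $O(m^2N)$ links. The second is the Dvoretzky–Kiefer–Wolfowitz inequality. In the third, the row sums follow from Chernoff's bound. The norm bound follows from Markov's inequality and

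$$\mathbb E\operatorname{tr}\big[((\Phi-J)(\Phi-J)^T)^2\big]=O(N^3).$$

By property 3, for *every* $\mathbf v\in[0,1]^N$, the entries of $\Phi\mathbf v/N$ and of $\Phi^T\mathbf v/N$ differ from the mean of $\mathbf v$ by at most $N^{-1/8}$ in root mean square. In particular, $\mathbf v$ may depend on the fading.

Fix a $(1/N)$-stationary point, and let $x_i$ be the mean power in $X_i$. The links in $A_i$, $A_i'$ and $Z_{ij}$ are listeners, so their powers are $1-o(1)$. Every $b_k$ is bounded below by a positive constant. Thus $\kappa_k$ is bounded and Lipschitz in $b_k$ outside the groups $Y_{ij}$. Inside them, the same holds for $\kappa_k/\nu$ with constants $O(\log N)$.

Apply the root-mean-square bound first to the powers and then to these prices. We obtain two facts, valid for all but an $o(1)$ fraction of the links in each group:

- $b_k$ equals, up to $o(1)$, the value computed from the mean powers of the groups.
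- $N\mu_k$ equals the sum, over the groups that hear link $k$, of weight $\times$ gain $\times$ mean $\kappa$. Each summand has error $o(1)$ times its weight and gain, with $W_{ij}$ counted as the weight of $Y_{ij}$.

Likewise, a group's mean $\kappa$ (mean $\kappa/\nu$ for $Y_{ij}$) can be computed from the averaged interference with error $o(1)$.

*Step 3: the pair groups.* Let $y$ be the mean power in $Y_{ij}$. Put

$$b_Z=1-p_{\min}-\chi+\delta x_j+y,\qquad r=\frac{1+\delta x_i}{b_Z}.$$

A typical link of $Y_{ij}$ with direct fading $h$ has

$$NB=W_{ij}\Big(\frac h{1+\delta x_i}+o(1)\Big),\qquad N\mu=W_{ij}\Big(\frac1{b_Z}+o(1)\Big).$$

Its power is therefore $1-o(1)$ if $h>r+o(1)$, and $p_{\min}+o(1)$ if $h<r-o(1)$. By properties 1 and 2, the mean of $p$ and the mean $\eta$ of $hp$ over this group are, up to $o(1)$,

$$y=p_{\min}+(1-p_{\min})e^{-r},\qquad \eta=p_{\min}+(1-p_{\min})(1+r)e^{-r}.$$

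Substituting $y$ into the definition of $r$ gives

$$\psi(r):=r\big(1-\chi+(1-p_{\min})e^{-r}\big)=1+\delta x_i-\delta rx_j+o(1).$$

Here $r=O(1)$, $\psi(1)=1$, $\psi'(1)=1-\chi$, and $\psi'\ge1-e^{-1}-e^{-2}>0$ everywhere. Hence

$$r=1+\frac{\delta(x_i-x_j)}{1-\chi}+O(\delta^2),\qquad \eta=p_{\min}+2\chi-\chi(r-1)+O(\delta^2).$$

The contributions of this pair to $N\mu$ in $X_i$ and in $X_j$ are, respectively,

$$\frac{W_{ij}\delta\eta}{(1+\delta x_i)^2}=q_{ij}\Big[\frac{k_1}\delta-(1+2k_1)x_i+x_j+O(\delta)\Big],$$

$$\frac{W_{ij}\delta r}{1+\delta x_i}=q_{ij}\Big[\frac{k_2}\delta-\frac{x_j}\chi+x_i+O(\delta)\Big],$$

where $k_2=(1-\chi)/\chi$ and $k_1=(p_{\min}+2\chi)k_2$. Summing over all pairs that contain $i$, the total contribution in $X_i$ is

$$\alpha_i-\alpha_i'x_i+\sum_jq_{ij}x_j+O(\delta s_i),\tag{8}$$

with explicit positive constants $\alpha_i=\Theta(s_i/\delta)$ and $\alpha_i'=\Theta(s_i)$.

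*Step 4: the variable groups.* The function $Q$ is the quantile function of the fading. Up to $o(W_i)$, the groups $A_i$ and $A_i'$ therefore contribute, respectively,

$$\frac{W_i}{x_i}-W_i\int_0^1\frac{du}{x_i+T_iQ(u)}\qquad\text{and}\qquad W_i\int_0^{1/2}\frac{du}{x_i+T_iQ(u)}$$

to $N\mu$ in $X_i$. The second term cancels the deep fades in the first. With $I_k=\int_{1/2}^1Q(u)^{-k}du$, their sum is

$$\frac{W_i}{x_i}-\frac{W_iI_1}{T_i}+\frac{W_iI_2}{T_i^2}\,x_i+O\Big(\frac{W_i}{T_i^3}\Big).\tag{9}$$

Choose $W_i$ and $T_i$ so that

$$W_iI_1/T_i=\alpha_i+\lambda_i,\qquad W_iI_2/T_i^2=\alpha_i'.$$

Then $T_i=\Theta(1/\delta)$ and $W_i=\Theta(s_i/\delta^2)$. Let $\bar\mu_i$ be the total averaged price in $X_i$. Adding (8) and (9) gives

$$\frac{W_i}{x_i}-\bar\mu_i=\lambda_i-\sum_jq_{ij}x_j+O(\delta s_i)=\partial_iG(\mathbf x)+O(\delta s_i).\tag{10}$$

In particular, $\bar\mu_i=\Theta(W_i)$.

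A typical link of $X_i$ with power $p$ has $NB=(1+o(1))W_i/p$ and $N\mu=\bar\mu_i+o(W_i)$. Stationarity gives $p=\operatorname{clip}(W_i/\bar\mu_i)+o(1)$. Averaging over the group, the same holds for $x_i$.

Thus $x_i<1-\delta$ implies $W_i/x_i-\bar\mu_i\le o(W_i)=O(\delta s_i)$. Similarly, $x_i>p_{\min}+\delta$ implies $W_i/x_i-\bar\mu_i\ge-O(\delta s_i)$. By (10), $\mathbf x$ is an $O(\delta)$-KKT point of $G$. Appending isolated links until $K^{-c}\le1/N$ completes the proof. ∎

The ICT and WMMSE updates consist of sums, products and quotients of positive quantities, followed by clipping. They are therefore $O(1)$-Lipschitz in the logarithms of the powers, and $T$ iterations can be simulated with $O(T)$ extra bits of precision. Unless UEOPL is solvable in randomized polynomial time, no polynomial bounds their median iteration count on these fading networks.

## VI. High Accuracy

### A. Completeness

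**Lemma 4.** *Given a quadratic $F$ on $[0,1]^m$ and $\eta>0$ in binary, one can compute in polynomial time an equal-weight network with $6m$ links and a number $\varepsilon>0$ with the following properties. Each $x_i$ is an increasing affine function of one power, and there are constants $f_0$ and $\theta>0$ such that:*

*(a) at every $\varepsilon$-stationary point, $\mathbf x$ satisfies (3) for $F$ with tolerance $\eta$ and all $s_i=1$;*

*(b) $(f-f_0)/\theta^2\le F(\mathbf x)+\eta$ everywhere, and each $\mathbf x$ has a preimage with $(f-f_0)/\theta^2\ge F(\mathbf x)-\eta$.*

*Proof.* Replace each positive monomial $qx_ix_j$, including $i=j$, by $qx_i(1-\bar x_j)$. Apply Lemma 2 with an exponentially small $\delta$, and rescale to $[p_{\min},1]$. Up to an additive constant, this gives

$$H=\sum_i\lambda_ip_i-\sum_{i\le j}q_{ij}p_ip_j,\qquad q_{ij}\ge0,\quad q_{ii}>0.$$

In the rest of the proof, implied constants are at most exponential in a polynomial of the input length.

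Take a small $\theta$ and rationals $\alpha_i=2\sqrt{q_{ii}}+O(\theta)$, and use unit noise. Main link $i$ has direct gain $\theta\alpha_i+\theta^2\lambda_i$ and hears main link $j\ne i$ with gain $\theta q_{ij}/(2\alpha_i)$. Two listeners, each with direct gain $\theta^{-2}$, hear main link $i$ with gain $\theta\alpha_i/2$.

Up to $O(\theta^3)$, the rate of main link $i$ is

$$\theta\alpha_ip_i+\theta^2\Big(\lambda_ip_i-\tfrac12\alpha_i^2p_i^2-\tfrac12\sum_{j\ne i}q_{ij}p_ip_j\Big).$$

At full power, its two listeners together have rate

$$\mathrm{const}-\theta\alpha_ip_i+\tfrac14\theta^2\alpha_i^2p_i^2+O(\theta^3).$$

Hence $f=f_0+\theta^2(H+O(\theta))$ when the listeners are at full power, and $f$ is smaller otherwise.

The expansions can be differentiated in the main powers. Thus $\partial_if=\theta^2(\partial_iH+O(\theta))$ and $B_i=O(\theta)$ whenever the listener powers are at least $\frac12$. Take $\varepsilon=\theta^2$, with $\theta$ small enough but of polynomial bit length. Both claims follow from Lemma 2 and the identity $H(\mathbf x,\mathbf 1-\mathbf x)=F(\mathbf x)$. ∎

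**Theorem 3.** *Finding an $\varepsilon$-stationary point of (1), with $\varepsilon$ given in binary, is CLS-complete. Hardness holds with equal weights.*

*Proof.* By [9], computing an approximate KKT point of a quadratic on $[0,1]^m$, with the tolerance given in binary, is CLS-hard. Apply Lemma 4(a) with a smaller tolerance, and move the coordinates that are within this tolerance of a bound to that bound. This proves hardness.

For membership, the quantities $1/B_i$ and the first two derivatives of $f$ are at most $2^{\mathrm{poly}}$ on the box. It therefore suffices to satisfy (3) with an additive tolerance $\varepsilon'=2^{-\mathrm{poly}}$.

Such a point is obtained from an approximate fixed point of $\mathbf p\mapsto\operatorname{clip}(\mathbf p+\nabla f)$. This map is computable in polynomial time and has Lipschitz constant $2^{\mathrm{poly}}$, so the problem lies in PPAD [20].

On a grid of sufficiently small spacing $h=2^{-\mathrm{poly}}$, moving a violating coordinate by one step increases $f$ by at least $h\varepsilon'/2$. Taking $f$, evaluated to accuracy $h\varepsilon'/8$, as the potential places the problem in PLS. Finally, CLS $=$ PPAD $\cap$ PLS [8]. ∎

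### B. An Unconditional Bound for MM Methods

Call a step $\mathbf p\to\mathbf p^+$ *monotone* if its endpoints are joined by a feasible continuous path along which every power is monotone and $f\ge f(\mathbf p)$. Every MM step whose surrogate is concave in the powers, in the amplitudes or in the log-powers is monotone: take the straight segment in those coordinates. This covers every power-control surrogate in [6], including those of WMMSE, FP and the ICT.

**Theorem 4.** *For every $n\ge1$, there are an equal-weight network with $K=12n+6$ links, an initial point and an $\varepsilon>0$, all of polynomial bit length, such that reaching an $\varepsilon$-stationary point requires at least $2^{n-1}$ monotone steps.*

*Proof.* Use variables $x_0,u_1,v_1,\dots,u_n,v_n\in[0,1]$. For $k\ge1$, put $x_k=u_k+v_k$ and $r_k=u_k-v_k-2x_{k-1}+\frac12$. Define

$$\Pi=\sum_{k=1}^n(r_k^2+u_kv_k),\qquad F=\zeta x_0-\Pi,\qquad \zeta=4^{-n-6}.$$

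For $x_0\in[0,\frac12]$, the zeros of $\Pi$ form a curve on which $x_k=|2x_{k-1}-\frac12|$. As $x_0$ increases from $0$ to $\frac12$, the coordinate $u_n$ makes $2^{n-1}$ alternating swings between $0$ and $\frac12$.

Apply Lemma 4 with $\eta=2^{-n-3}\zeta$. Start at the preimage, given by part (b), of the curve point with $x_0=0$. Along any sequence of monotone steps, part (b) gives $F\ge-2\eta$, and so $\Pi\le2\zeta$. Consequently

$$\big|x_k-|2x_{k-1}-\tfrac12|\big|\le3\sqrt{2\zeta}.$$

These errors at most double from one level to the next. While $x_0\le\frac12$, every coordinate is therefore within $\frac1{10}$ of the curve point with the same $x_0$. In particular, no upper bound is active.

Suppose such a point is $\varepsilon$-stationary. With $r_{n+1}=0$,

$$\frac{\partial\Pi}{\partial u_k}=2r_k+v_k-4r_{k+1},\qquad\frac{\partial\Pi}{\partial v_k}=-2r_k+u_k-4r_{k+1}.$$

Assume $r_k>0$. If $u_k>\eta$, Lemma 4(a) gives $\partial\Pi/\partial u_k\le\eta$. If $u_k\le\eta$, use $\partial\Pi/\partial v_k\ge-\eta$ instead. Either way, $|r_k|\le\eta+2|r_{k+1}|$. The case $r_k<0$ is symmetric.

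Thus $|r_1|\le2^n\eta$, and $\partial F/\partial x_0=\zeta+4r_1\ge\zeta/2>\eta$. This contradicts Lemma 4(a).

The path must therefore pass $x_0=\frac12$ before it stops. By then the power representing $u_n$ has made $2^{n-1}$ alternating swings. Since that power is monotone within each step, at least $2^{n-1}$ steps are needed. ∎

## VII. Conclusion

Replacing global optimality by stationarity does not make WSR maximization tractable. The relaxed problem is CLS-complete, and it remains UEOPL-hard at inverse-polynomial accuracy under Rayleigh fading. Tighter surrogates can greatly improve typical behavior, as [6] shows, but no concave surrogate gives polynomial worst-case convergence.

The results have three limitations. (i) Theorems 1–3 imply running-time lower bounds only under complexity assumptions, while the unconditional Theorem 4 uses exponentially small $\varepsilon$. (ii) The hard networks span polynomially many dB in gains or weights, and their gains do not come from a path-loss geometry. Proposition 1 shows that a superpolynomial range is unavoidable at inverse-polynomial accuracy. (iii) We do not prove hardness for constant $\varepsilon$, and Theorem 2 uses unequal weights and gives hardness for UEOPL rather than for all of CLS.

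## Appendix A: Proof of Proposition 1

Let $\varrho(u)\ge0$ solve $\varrho^2/(1+\varrho)=u$, and let $\Omega'=1/\varrho$. The ICT [6] maximizes a separable minorizer of $f$ that is tight at $\mathbf p$. Its $i$th term is

$$\phi_i(q)=w_i\Omega(\kappa_ig_{ii}q)-\mu_iq.$$

With $\gamma=a_i/b_i$ and $\rho=\gamma B_i/\mu_i$, the unclipped maximizer is

$$p_i\,\frac{\rho^2/(1+\rho)}{\gamma^2/(1+\gamma)}.$$

The factor multiplying $p_i$ lies between $B_i/\mu_i$ and $(B_i/\mu_i)^2$. If $\mu_i=0$, the update sets $p_i=1$.

Suppose link $i$ violates (3). Then either $p_i<1-\varepsilon$ and $\mu_i<(1-\varepsilon)B_i$, or $p_i>p_{\min}+\varepsilon$ and $\mu_i>(1+\varepsilon)B_i$. In both cases the clipped update changes $p_i$ by a factor larger than $1+\varepsilon$. This proves (a).

The derivative of $w_i\Omega(\kappa_ig_{ii}q)$ in $\log q$ is $w_i\varrho/(1+\varrho)$. It increases with $q$ and equals $p_iB_i$ at $q=p_i$. Therefore

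$$\phi_i(q)-\phi_i(p_i)\ge p_iB_i\log(q/p_i)-\mu_i(q-p_i).$$

In the two cases above, take the feasible value $q=p_i(1\pm\varepsilon/2)$. The right side is then at least $p_iB_i\varepsilon^2/4$. The other terms of the surrogate do not decrease, so $f$ grows by at least this amount. This proves (b). ∎

## Appendix B: Proof of Lemma 1

Call $x$ *terminal* if it is a solution of type 1, 2 or 3. Call it *valid at time $t$* if $V(x)\le t$ and either $x$ is terminal or $t<V(S(x))$. A word consists of $t$, a string $x$ valid at time $t$, and the gate values of an AND/NOT circuit that verifies this.

(a) Let $D_0$ be the sum of the following terms:

- $uu'-2(u+u')z+3z$ for each gate $z=\mathrm{AND}(u,u')$;
- $1-u-z+2uz$ for each gate $z=\mathrm{NOT}(u)$;
- $1-z$ for the output gate $z$.

At a vertex, each term is a nonnegative integer that vanishes exactly when its constraint holds. Multilinearity extends nonnegativity to the cube.

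(b) The string $0$ is valid at time $0$. Suppose $x$ is valid at time $t$ but not at time $t+1$. Then $x$ is not terminal, and $y=S(x)\ne x$ has $V(y)=t+1$ and $P(y)=x$. If $y$ is not terminal, then $P(S(y))=y$. This forces $S(y)\ne y$, and hence $V(S(y))>t+1$. So $y$ is valid at time $t+1$ in all cases.

(c) A string valid at time $2^n-1$ must be terminal. Two different words of the same time contain different strings $x$ and $y$. If neither is terminal, they form a solution of type 4, in one order or the other.

Under the promise, repeatedly applying $P$ to a valid string retraces edges of $S$, strictly decreases $V$, and ends at $0$. Every valid string therefore lies on the single path from $0$. Along this path $V$ increases and only the last string is terminal, so at most one string is valid at each time. ∎
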